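\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Dy}{\mathcal{D}_{YES}}
\newcommand{\Dn}{\mathcal{D}_{NO}}
\newcommand{\rv}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exponential Lower Bounds for Adaptive Tolerant Testing\\ of Linear Juntas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a $k^{\Omega(k)}$ lower bound for adaptively testing whether a function $f:\R^n\to\{\pm1\}$ is $\eps_1$-close to a linear $k$-junta of polynomial surface area or $\eps_2$-far from all linear $k$-juntas, when $\eps_2-\eps_1\le k^{-1/3}$. Without tolerance, $\poly(k)$ queries suffice by a result of De, Mossel and Neeman [COLT 2019], so the two models are exponentially separated. For inverse polynomial gap and polynomial dimension, the bound is optimal up to the constant in the exponent. We also prove a $k^{\Omega(\log k/\log\log k)}$ lower bound for every constant gap, and a $(1/\gamma)^{\Omega(1/\gamma)}$ lower bound for testers that only need to reject functions far from linear $(1+\gamma)k$-juntas. Whether Boolean juntas admit an exponential adaptive lower bound remains open.
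\end{abstract}

\section{Introduction}

\noindent\textbf{Junta Testing.} A function on $\{0,1\}^n$ is a \emph{$k$-junta} if some $k$ of its coordinates determine its value. Telling a $k$-junta from a function at constant distance from all $k$-juntas takes $\tilde\Theta(k)$ queries, however large $n$ is \cite{FKRSS04,Bla09,Sag18}.

De, Mossel and Neeman \cite{DMN19} introduced the version of this problem in which the relevant features need not be coordinates. A function $f:\R^n\to\{\pm1\}$ is a \emph{linear $k$-junta} if $f(x)$ depends only on the projection of $x$ to some $k$-dimensional subspace. Distances are measured under the standard Gaussian distribution. Linear juntas are not testable without some regularity, so one asks the tester to accept only those of Gaussian surface area at most $s$. With this restriction, $\poly(k,s,1/\eps)$ queries suffice to reject every function that is $\eps$-far from linear $k$-juntas \cite{DMN19}.\medskip

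\noindent\textbf{Tolerant Testing.} In the tolerant model of Parnas, Ron and Rubinfeld \cite{PRR06}, the tester must also accept functions that are close to having the property. For linear juntas, a \emph{$(k,k',s,\eps_1,\eps_2)$-tester} is a randomized, adaptive algorithm with query access to $f$ that, with probability at least $2/3$,
\begin{itemize}[nosep]
\item accepts if $f$ is $\eps_1$-close to a linear $k$-junta of surface area at most $s$, and
\item rejects if $f$ is $\eps_2$-far from every linear $k'$-junta, of any surface area.
\end{itemize}
The main case is $k'=k$, and the case $k'>k$ is called \emph{relaxed}. We write $\eps=\eps_2-\eps_1$ for the \emph{gap}. The basic question, for Boolean and linear juntas alike, is whether tolerance makes testing exponentially harder.\medskip

\noindent\textbf{Previous Results on Tolerant Junta Testing.} For Boolean juntas and constant gap, non-adaptive testers need $2^{\tilde\Theta(\sqrt k)}$ queries \cite{CDLNS24,NP24}. Adaptive testers are much less understood. Improving on \cite{ITW21}, Chen, Patel and Servedio \cite{CPS25} gave a tester with $2^{k^{1/3}\mathrm{polylog}(k/\eps)}$ queries. Chen and Patel \cite{CP23} proved a $k^{\Omega(\log(1/\eps))}$ lower bound, which was the first superpolynomial adaptive separation between tolerant and standard testing for a natural property of Boolean functions. They also proved a $(1/\gamma)^{\Omega(\log(1/\eps))}$ bound for $k'=(1+\gamma)k$. Tal and Yuan \cite{TY26} extended the first bound to distances near $1/2$. These bounds are quasi-polynomial at inverse polynomial gap, and polynomial at constant gap.

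For linear juntas, De, Mossel and Neeman \cite{DMN21} gave a tolerant tester with $k^{\poly(s/\eps)}$ queries. This leaves open whether $\poly(k,s,1/\eps)$ queries suffice, as they do without tolerance. We are not aware of a published superpolynomial lower bound for this problem.\medskip

\noindent\textbf{Our Contribution.} We show that for linear juntas, tolerance makes testing exponentially harder.

\begin{theorem}\label{thm:main}
Let $0.01\le\eps_1<\eps_2\le0.49$, let $\eps=\eps_2-\eps_1$, and let $k$ be sufficiently large. Even in dimension $n=k+1$, the query complexity of any $(k,k,k^{17},\eps_1,\eps_2)$-tester is at least
\begin{enumerate}[label=(\roman*),nosep]
\item $k^{\Omega(k)}$, if $\eps\le k^{-1/3}$;
\item $2^{\Omega(\min\{k,\,1/\eps^4\})}$, for every $\eps$;
\item $k^{\Omega\left(\frac{\log k}{\eps^4\log((\log k)/\eps)}\right)}$, if $\eps\ge k^{-1/5}$.
\end{enumerate}
\end{theorem}

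When $n$, $s$ and $1/\eps$ are polynomial in $k$, brute force learning takes $k^{O(k)}$ queries (Lemma~\ref{lem:upper}). So by (i), a tolerant tester can do essentially no better than learn, while a standard tester needs only $\poly(k)$ queries. Part (i) also shows that linear juntas are strictly harder than Boolean juntas in the tolerant model, since the latter have the tester of \cite{CPS25}. Part (iii) gives $k^{\Omega(\log k/\log\log k)}$ for every constant gap. In fact the problem stays hard when $\eps_2/\eps_1$ grows quickly.

\begin{theorem}\label{thm:ratio}
Let $k$ be sufficiently large and let $2\le t\le\log^{0.49}k$. Any $(k,k,k^{17},2^{-t},0.49)$-tester makes $k^{\Omega(\log k/(t^2\log\log k))}$ queries, which is superpolynomial in $k$.
\end{theorem}

The same construction handles the relaxed problem.

\begin{theorem}\label{thm:relaxed}
Let $0.01\le\eps_1<\eps_2\le0.49$, and let $\gamma\ge1/k$ be sufficiently small. The three bounds of Theorem~\ref{thm:main}, with $k$ replaced by $1/(2\gamma)$ in the bounds and in the conditions on $\eps$, hold for $(k,\lfloor(1+\gamma)k\rfloor,k^{17},\eps_1,\eps_2)$-testers. In particular, $(1/\gamma)^{\Omega(1/\gamma)}$ queries are needed when $\eps\le\gamma^{1/3}$.
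\end{theorem}

Our no-instances are far from all linear $k'$-juntas, so the bounds also apply to the formulation of \cite{DMN21}, where the tester must in addition reject functions that are only far from juntas of small surface area. We have not tried to optimize the exponent $17$. We stress that we obtain no new bound for Boolean juntas; Section~\ref{sec:barriers} explains where the construction stops working.

Our hard functions are signs of random superpositions of waves $\cos\ip{w}{x}$. Averaging along a direction $V$ essentially removes every wave except those with $\ip{w}{V}=0$. In a yes-instance, a noticeable fraction of the frequencies $w$ are exactly orthogonal to a hidden direction. In a no-instance, no direction is special. The tester's answers depend only on the covariances between the points it queries, and we arrange that these are almost the same in both cases. Since a path of a decision tree is an orthant event for a Gaussian vector, this controls adaptive testers too.

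Several ingredients come from earlier work. Comparing the two distributions one decision tree path at a time follows \cite{CP23}. Viewing junta distance through the distribution of frequencies follows \cite{ITW21,CPS25}. Hiding a Gauss--Hermite quadrature in a random direction is due to Diakonikolas, Kane and Stewart \cite{DKS17}, who used it for statistical query lower bounds; see also \cite{BRST21}. Our tensor product amplification is in the spirit of the polynomial embedding of Diakonikolas and Kane \cite{DK22}. What we add is a way to turn such distributions into functions that resist adaptive membership queries.\medskip

\noindent\textbf{Notation.} Random variables are in bold, and $\rv x$ is a standard Gaussian point. We let $\dist(f,g)=\Pr[f(\rv x)\ne g(\rv x)]$. The norm $\|\cdot\|$ is Euclidean for vectors and tensors, and $\log$ is to base $2$. We use Sheppard's formula: centered jointly Gaussian variables with correlation $\rho$ have different signs with probability $\frac1\pi\arccos\rho$.

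The surface area of $f$ is $\liminf_{\delta\to0}\Pr[0<\dist(\rv x,f^{-1}(1))\le\delta]/\delta$, where $\dist$ here is Euclidean distance. For $\Delta\le1$, unimodality of the Gaussian density gives
\begin{equation}\label{eq:grid}
\Pr[\rv x_1\text{ is within }\delta\text{ of }\Delta\Z]\le3\delta/\Delta .
\end{equation}
Hence a function of $k$ orthonormal linear forms that is constant on the cells of a grid of side $\Delta$ has surface area at most $3k/\Delta$.

\section{Lower Bounds for Tolerant Linear Junta Testing}

All three theorems follow from the next one by choosing parameters, which we do in Section~\ref{sec:params}.

\begin{theorem}\label{thm:general}
Let $k$ be sufficiently large, let $1/k\le\sigma<\eps_1<\eps_2\le0.49$, and let $b,d,m,K,j$ be positive integers with $K$ odd and
\begin{equation}\label{eq:sizes}
m^db\le k,\qquad m\ge\max\{400,d\},\qquad 3\le K\le k^2,\qquad j\le\min\{K,(m-1)/4\}.
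\end{equation}
Suppose that
\begin{equation}\label{eq:gap}
\frac{d}{\sqrt K}\ge2\ln\frac1{\sin(\pi\xi/2)},\qquad\text{where }\ \xi=\frac{\eps_1-\sigma}{\eps_2+2/m}.
\end{equation}
Then any $(k,k+b-1,k^{17},\eps_1,\eps_2)$-tester for functions on $\R^{k+b}$ makes at least
\[Q_0=\left(\frac{\sigma^2}{20d}\left(\frac{Km}{3j^2}\right)^{j}\right)^{1/3}\]
queries.
\end{theorem}

A first reading may take $b=d=1$, $m=k$ and $j=K\approx k/8$, which gives a $2^{\Omega(k)}$ bound at gap about $k^{-1/4}$.

The starting point is that a Gaussian can place polynomially large mass on a hidden hyperplane while its characteristic function moves by an exponentially small amount. We prove this at the end of the section.

\begin{lemma}\label{lem:key}
Let $K\ge3$ be odd. There are a number $a_K\in[K^{-1/2},1)$ and distributions $P_v$ on $\R^m$, indexed by unit vectors $v$, such that:
\begin{enumerate}[label=(\alph*),nosep]
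\item if $\rv u\sim P_v$, then $\E[\rv u\rv u^{\top}]=I$ and $\Pr[\ip{\rv u}{v}=0]=a_K$;
\item for every $z\in\R^m$ and every positive integer $j\le\min\{K,(m-1)/4\}$, a uniformly random unit vector $\rv v$ satisfies
\[\E_{\rv v}\Big|\E_{\rv u\sim P_{\rv v}}\big[\cos\ip{\rv u}{z}\big]-e^{-\|z\|^2/2}\Big|\le2\left(\frac{3j^2}{Km}\right)^j.\]
\end{enumerate}
\end{lemma}

We now describe the construction. Set
\[n=k+b,\quad N=m^db,\quad \lambda=2\eps_2+\frac4m,\quad \beta=m^{-4},\quad R=\beta^{-(d+2)},\quad \Delta=k^{-15}.\]
By \eqref{eq:sizes} we have $n\le2k$, $N\le k<n$, $\lambda\le0.99$ and $R\le m^{12d}\le k^{12}$.

Write $x\in\R^n$ as $(x',x'')$ with $x'\in\R^{n-N}$ and $x''\in\R^N$. Let $[x]$ be $x$ with each coordinate rounded down to a multiple of $\Delta$. Points with the same $[x]$ form a \emph{cell}, and $[x']$ is the \emph{address} of $x$. Each address has probability at most $\Delta$, so we can fix a finite set $\mathcal A$ of addresses whose total probability lies in $[\lambda,\lambda+\Delta]$. Let $H$ be the set of points with address in $\mathcal A$.

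Identify $\R^N$ with $(\R^m)^{\otimes d}\otimes\R^b$. Our frequencies have the form
\[\rv w=R\cdot\rv u_1\otimes\cdots\otimes\rv u_d\otimes\rv y\]
with independent factors and $\rv y\sim N(0,I_b)$. Let $\kappa(h)=\E\cos\ip{\rv w}{h}$ when every $\rv u_l$ is standard Gaussian. For a tuple $v=(v_1,\dots,v_d)$ of unit vectors, let $\kappa_v(h)=\E\cos\ip{\rv w}{h}$ when $\rv u_l\sim P_{v_l}$ for every $l$. Any kernel of the form $\E\cos\ip{\rv w}{z-z'}$ is positive semidefinite, so on a countable set it is the covariance of a centered Gaussian process.

\begin{enumerate}
\item[] $\Dn$: Draw $\rv f:\R^n\to\{\pm1\}$ as follows.
\begin{enumerate}[nosep]
\item Independently for each $a\in\mathcal A$, draw a centered Gaussian process $\rv G_a$ on $\Delta\Z^N$ with covariance $\kappa(z-z')+\sigma^2\,\mathbb I_{z=z'}$.
\item Let $\rv f(x)=\sign\rv G_{[x']}([x''])$ for $x\in H$, and $\rv f(x)=1$ for $x\notin H$.
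\end{enumerate}
\item[] $\Dy$: Draw $\rv f:\R^n\to\{\pm1\}$ as follows.
\begin{enumerate}[nosep]
\item Draw independent uniformly random unit vectors $\rv v=(\rv v_1,\dots,\rv v_d)$.
\item Proceed as in $\Dn$, with $\kappa_{\rv v}$ in place of $\kappa$.
\end{enumerate}
\end{enumerate}

We first show that the two covariances are close at every fixed point. Let $\delta=2d\,(3j^2/(Km))^j$.

\begin{lemma}\label{lem:cov}
For every $h\in\R^N$ we have $\E_{\rv v}|\kappa_{\rv v}(h)-\kappa(h)|\le\delta$.
\end{lemma}

\begin{proof}
Change the factors from Gaussian to $P_{\rv v_l}$ one at a time. At step $l$, condition on all factors other than $\rv u_l$; their distribution does not involve $\rv v_l$. Then $\ip{\rv w}{h}=\ip{\rv u_l}{z}$ for a fixed $z\in\R^m$. By Lemma~\ref{lem:key}(b), the step changes the expectation by at most $\delta/d$ in absolute value, on average over $\rv v$. Summing over $l$ proves the lemma.
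\end{proof}

This is enough to defeat adaptive algorithms.

\begin{lemma}\label{lem:query}
For every algorithm $\ALG$ that makes at most $Q$ queries,
\[\Pr_{\rv f\sim\Dy}[\ALG\text{ rejects}]\ge\left(1-\frac{Q^3\delta}{\sigma^2}\right)\Pr_{\rv f\sim\Dn}[\ALG\text{ rejects}].\]
\end{lemma}

\begin{proof}
By averaging we may take $\ALG$ to be a decision tree. Since $\rv f$ is constant on cells and equals $1$ outside $H$, we may also assume that every path queries distinct cells of $H$. It suffices to prove the inequality for the probability of following one path $p$.

The path fixes $q\le Q$ cells and a sign for each. Thus $\ALG$ follows $p$ exactly when a centered Gaussian vector in $\R^q$ lies in a fixed orthant. Let $\Sigma$ be its covariance under $\Dn$, and let $\Sigma_v$ be its covariance under $\Dy$ given $\rv v=v$. Define
\[\eta_v=\sigma^{-2}\sum_{i,i'}\big|(\Sigma_v-\Sigma)_{i,i'}\big|.\]
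Each entry of $\Sigma_v-\Sigma$ is either $0$ or $\kappa_v(h)-\kappa(h)$ for some $h$ determined by $p$. So Lemma~\ref{lem:cov} gives $\E[\eta_{\rv v}]\le Q^2\delta/\sigma^2$.

As $\Sigma\succeq\sigma^2I$, we have $(1-\eta_v)\Sigma\preceq\Sigma_v\preceq(1+\eta_v)\Sigma$. If $\eta_v<1$, comparing exponents and determinants shows that the density of $N(0,\Sigma_v)$ is everywhere at least
\[\left(\frac{1-\eta_v}{1+\eta_v}\right)^{q/2}\ge(1-\eta_v)^q\ge1-Q\eta_v\]
times the density of $N(0,(1-\eta_v)\Sigma)$. Scaling the covariance does not change the probability of an orthant. Therefore
\[\Pr_{\Dy}[\ALG\text{ follows }p\mid\rv v=v]\ge(1-Q\eta_v)\Pr_{\Dn}[\ALG\text{ follows }p].\]
This holds trivially when $\eta_v\ge1$. Averaging over $\rv v$ finishes the proof.
\end{proof}

We turn to the distance of no-instances from linear juntas. The following lemma says that $\kappa$ decays in every direction. It is a special case of anti-concentration for polynomials \cite{CW01}, and has a short direct proof.

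\begin{lemma}\label{lem:decay}
If $\|h\|\ge\beta$, then $0\le\kappa(h)\le(2d+1)\beta$.
\end{lemma}

\begin{proof}
Let $M$ be a matrix of Frobenius norm $1$ with singular values $s_i$, and let $\rv u$ be standard Gaussian. By Markov's inequality,
\[\Pr[\|M\rv u\|\le\beta]\le e\cdot\E\big[e^{-\|M\rv u\|^2/\beta^2}\big]=e\prod_i(1+2s_i^2/\beta^2)^{-1/2}\le e\,(2/\beta^2)^{-1/2}\le2\beta.\]
Contract the tensor $h$ with $\rv u_1,\dots,\rv u_d$ in turn, and call the result $\rv z\in\R^b$. Applying the bound above $d$ times gives $\|\rv z\|\ge\beta^d\|h\|\ge\beta^{d+1}$, except with probability $2d\beta$. Integrating over $\rv y$,
\[0\le\kappa(h)=\E\big[e^{-R^2\|\rv z\|^2/2}\big]\le2d\beta+e^{-1/(2\beta^2)}\le(2d+1)\beta.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:no}
With probability $1-o_k(1)$, a function $\rv f\sim\Dn$ is at distance at least $\lambda/2-3/(2m)$ from every linear $(n-1)$-junta.
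\end{lemma}

\begin{proof}
Let $F=f\cdot\mathbb I_H$. For a unit vector $V\in\R^n$, let $\mathcal J_V$ be the set of $\pm1$-valued functions that are constant on lines parallel to $V$. Every linear $(n-1)$-junta belongs to some $\mathcal J_V$. Let $A_VF$ be the Gaussian average of $F$ along these lines, and put
\[c_V(f)=\max_{J\in\mathcal J_V}\E[F(\rv x)J(\rv x)]=\E|A_VF(\rv x)|.\]
Counting only disagreements inside $H$, each $J\in\mathcal J_V$ has $\dist(f,J)\ge(\lambda-c_V(f))/2$. So we must show that with high probability, $c_V(\rv f)\le3/m$ for all $V$.

First fix $V$. Let $\rv x,\tilde{\rv x}$ be standard Gaussian points that agree on $V^\perp$ and are independent along $V$. Then $\tilde{\rv x}-\rv x=\rv tV$ with $\rv t\sim N(0,2)$, and
\[c_V(f)^2\le\E[(A_VF(\rv x))^2]=\E[F(\rv x)F(\tilde{\rv x})].\]
We have $|\rv t|\le2\beta$ with probability at most $2\beta$. Consider points $x,\tilde x$ at distance more than $2\beta$. If one lies outside $H$, or if their addresses differ, then $\E_{\rv f}[F(x)F(\tilde x)]=0$. Otherwise $h=[x'']-[\tilde x'']$ has $\|h\|\ge2\beta-\Delta\sqrt n\ge\beta$. By Sheppard's formula and Lemma~\ref{lem:decay},
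\[\E_{\rv f}[F(x)F(\tilde x)]=\frac2\pi\arcsin\frac{\kappa(h)}{1+\sigma^2}\le\kappa(h)\le(2d+1)\beta.\]
Hence $\E[c_V(\rv f)^2]\le(2d+3)\beta\le m^{-2}$, and so $\E[c_V(\rv f)]\le1/m$.

The restrictions of $\rv f$ to different addresses are independent. Changing $f$ on an address of probability $p_a$ changes $c_V(f)$ by at most $2p_a$, and $\sum_a(2p_a)^2\le4\Delta$. McDiarmid's inequality gives
\[\Pr[c_V(\rv f)>1/m+1/k]\le e^{-k^{13}/2}.\]
A $k^{-20}$-net of the unit sphere has size $e^{O(k\log k)}$. So with probability $1-o_k(1)$, every $W$ in such a net has $c_W(\rv f)\le1/m+1/k$.

Now let $V$ be arbitrary, and let $W$ be a nearest point of the net. There is a rotation $O$ with $OW=V$ and $\|O-I\|_{\rm op}\le k^{-20}$. If $J\in\mathcal J_V$ then $J\circ O\in\mathcal J_W$. By rotation invariance and \eqref{eq:grid},
\[c_V(f)-c_W(f)\le2\Pr\big[[O\rv x]\ne[\rv x]\big]\le2\left(\Pr[\|\rv x\|>k^2]+n\cdot\frac{3k^{-18}}{\Delta}\right)\le\frac1k.\]
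Thus $c_V(\rv f)\le1/m+2/k\le3/m$ for all $V$.
\end{proof}

For yes-instances, the relevant quantity is $\alpha=1-(1-a_K)^d$, the probability that at least one factor of $\rv w$ lands on its hidden hyperplane.

\begin{lemma}\label{lem:yes}
With probability $1-o_k(1)$, a function $\rv f\sim\Dy$ is at distance at most $\frac\lambda\pi\arccos\sqrt\alpha+\sigma$ from a linear $k$-junta of surface area at most $k^{17}$.
\end{lemma}

\begin{proof}
Fix $v$, and let $B=v_1\otimes\cdots\otimes v_d\otimes\R^b$, a $b$-dimensional subspace of $\R^N$. Let $\mathcal E$ be the event that $\ip{\rv u_l}{v_l}=0$ for some $l$. It has probability $\alpha\ge K^{-1/2}\ge1/k$, and it implies $\rv w\perp B$. Write $\kappa_v=\alpha\kappa^0+(1-\alpha)\kappa^1$, where $\kappa^0$ and $\kappa^1$ are obtained by conditioning $\rv w$ on $\mathcal E$ and on its complement.

Fix a grid of side $\Delta$ in $B^\perp\subset\R^N$. Let $\phi(x'')$ be the projection of $x''$ to $B^\perp$, rounded to this grid. For each $a\in\mathcal A$, take independent centered Gaussian processes $\rv G^0_a,\rv G_a^1,\rv G^2_a$ on the union of this grid with $\Delta\Z^N$, with covariances $\kappa^0(z-z')$, $\kappa^1(z-z')$ and $\mathbb I_{z=z'}$. We may generate $\rv f$ by setting
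\[\rv G_a=\sqrt\alpha\,\rv G^0_a+\sqrt{1-\alpha}\,\rv G_a^1+\sigma\rv G^2_a .\]
Define $\rv J(x)=\sign\rv G^0_{[x']}(\phi(x''))$ for $x\in H$, and $\rv J(x)=1$ otherwise. This function depends on $n-b=k$ orthonormal linear forms and is constant on the cells of a grid of side $\Delta$. So it is a linear $k$-junta of surface area at most $3k/\Delta\le k^{17}$.

Fix $x\in H$. The vector $h=[x'']-\phi(x'')$ is the sum of an element of $B$ and a rounding error $h_0$ with $\|h_0\|\le2\Delta\sqrt N$. Lemma~\ref{lem:key}(a) gives $\E[\rv w\rv w^\top]=R^2I$. Hence
\[\kappa^0(h)=\E[\cos\ip{\rv w}{h_0}\mid\mathcal E]\ge1-\frac{R^2\|h_0\|^2}{2\alpha}\ge1-2k^{-4}\ge1-\frac{\sigma^2}2.\]
The two Gaussians whose signs are $\rv f(x)$ and $\rv J(x)$ therefore have correlation
\[\frac{\sqrt\alpha\,\kappa^0(h)}{\sqrt{1+\sigma^2}}\ge\sqrt\alpha\,(1-\sigma^2).\]
We have $\arccos(\rho\rho')\le\arccos\rho+\arccos\rho'$ for $\rho,\rho'\in[0,1]$, and $\arccos(1-\sigma^2)\le\pi\sigma/2$. So Sheppard's formula gives $\Pr[\rv f(x)\ne\rv J(x)]\le\frac1\pi\arccos\sqrt\alpha+\sigma/2$. Integrating over $H$,
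\[\E[\dist(\rv f,\rv J)]\le\frac\lambda\pi\arccos\sqrt\alpha+\frac\sigma2+\frac\Delta2 .\]
Finally, $\dist(\rv f,\rv J)$ is a sum of independent contributions in $[0,p_a]$, one for each address, and $\sum_ap_a^2\le\Delta$. By Hoeffding's inequality it exceeds its mean by more than $\sigma/4$ with probability at most $e^{-k^{13}/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\lambda/2=\eps_2+2/m$, Lemma~\ref{lem:no} shows that with probability at least $0.99$, a draw from $\Dn$ is $\eps_2$-far from all linear $(k+b-1)$-juntas.

By \eqref{eq:gap}, $1-\alpha\le e^{-d/\sqrt K}\le\sin^2(\pi\xi/2)$, so $\arccos\sqrt\alpha\le\pi\xi/2$. Lemma~\ref{lem:yes} then shows that with probability at least $0.99$, a draw from $\Dy$ is within distance $\lambda\xi/2+\sigma=\eps_1$ of a linear $k$-junta of surface area at most $k^{17}$.

A tester therefore rejects with probability at least $0.66$ under $\Dn$ and at most $0.34$ under $\Dy$. If it makes $Q\le Q_0$ queries, then $Q^3\delta/\sigma^2\le0.1$, and Lemma~\ref{lem:query} gives $0.34\ge0.9\cdot0.66$, which is false.
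\end{proof}

It remains to construct the distributions $P_v$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\rv g\sim N(0,1)$, and let $\mathrm{He}_K$ be the monic Hermite polynomial of degree $K$ for this measure. Gauss--Hermite quadrature \cite{Sze75} provides a symmetric random variable $\rv A$ that matches the first $2K-1$ moments of $\rv g$. It is supported on the $K$ roots of $\mathrm{He}_K$, and takes the root $\theta$ with probability $K!/(K\,\mathrm{He}_{K-1}(\theta))^2$. As $K$ is odd, $0$ is a root, and $|\mathrm{He}_{K-1}(0)|=(K-2)!!$. Thus
\[a_K:=\Pr[\rv A=0]=\frac{(K-1)!!}{K!!}\ge\frac1{\sqrt K},\]
where the inequality follows by induction from $\frac{K+1}{K+2}\ge\sqrt{\frac K{K+2}}$. Let $P_v$ be the law of $\rv Av$ plus an independent standard Gaussian vector in $v^\perp$. Part (a) is immediate.

For (b), note that $\theta^{2K}-\mathrm{He}_K(\theta)^2$ has degree less than $2K$. So $\E[\rv A^{2K}]=\E[\rv g^{2K}]-\E[\mathrm{He}_K(\rv g)^2]\le(2K-1)!!$. By Taylor's theorem,
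\[\big|\E\cos(t\rv A)-e^{-t^2/2}\big|\le\frac{2\,t^{2K}(2K-1)!!}{(2K)!}=\frac{2\,(t^2/2)^K}{K!}.\]
The left side is also at most $2$. We may assume $z\ne0$. Let $t=\ip{z}{v}$, $p=t^2/2$ and $q=(\|z\|^2-t^2)/2$. Then $\E_{\rv u\sim P_v}\cos\ip{\rv u}{z}=e^{-q}\,\E\cos(t\rv A)$, and so
\[\Big|\E_{\rv u\sim P_v}\cos\ip{\rv u}{z}-e^{-\|z\|^2/2}\Big|\le2\min\Big\{1,\frac{p^K}{K!}\Big\}e^{-q}\le2\Big(\frac{ep}K\Big)^je^{-q}\le2\Big(\frac jK\Big)^j\Big(\frac pq\Big)^j.\]
Here we used $\min\{1,X\}\le X^{j/K}$, $K!\ge(K/e)^K$ and $q^je^{-q}\le(j/e)^j$.

For uniformly random $\rv v$, the ratio $p/q$ is distributed as $\rv g^2$ divided by an independent chi-squared variable with $m-1$ degrees of freedom. Its $j$-th moment is
\[\frac{(2j-1)!!}{(m-3)(m-5)\cdots(m-1-2j)}\le\frac{j^j}{(m/3)^j},\]
since $j\le(m-1)/4$. This proves (b).
\end{proof}

\section{Lower Bounds for Exact and Relaxed Testing}\label{sec:params}

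The factor $\rv y\in\R^b$ lets a yes-instance ignore $b$ directions, while a no-instance cannot ignore even one. So the exact and relaxed problems differ only in the number $D\le k/b$ of dimensions left for hiding $\rv v$, and we treat them together.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:relaxed}]
For Theorem~\ref{thm:main}, take $b=1$ and $D=k$. For Theorem~\ref{thm:relaxed}, take $b=\lfloor\gamma k\rfloor+1\le2\gamma k$ and $D=1/(2\gamma)$. In both cases $k+b-1=k'$, $Db\le k$, and $D$ is sufficiently large. We prove the three bounds with $D$ in place of $k$.

A tester for $(\eps_1,\eps_2)$ is also a tester for any larger interval. So we may enlarge $\eps$ within $[0.01,0.49]$, and in particular assume $\eps\ge D^{-1/3}$. Set $\sigma=\eps/100\ge1/k$. If $m\ge\max\{400,1/\eps\}$, then the quantity $\xi$ in \eqref{eq:gap} satisfies $\xi\ge0.01$ and $1-\xi\le400\eps$. On $[0.01,1]$ we have $\ln(1/\sin(\pi\xi/2))=O((1-\xi)^2)$. Hence there is an absolute constant $0<c\le1/8$ such that \eqref{eq:gap} holds whenever $K\le cd^2/\eps^4$. In each case below, $K$ is the largest odd integer with this property.

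(i) Enlarge $\eps$ to $D^{-1/3}$. Take $d=1$, $m=\lfloor D\rfloor$ and $j=\lfloor(m-1)/4\rfloor$. Then $K=\Theta(D^{4/3})$, so \eqref{eq:sizes} holds and $Km/(3j^2)=\Omega(D^{1/3})$. Theorem~\ref{thm:general} gives $Q_0=D^{\Omega(D)}$.

(ii) We may assume $\eps\ge D^{-1/4}$. We may also assume that $\eps$ is below a small absolute constant, since otherwise (iii) is stronger. Take $d=1$, $m=\lfloor D\rfloor$ and $j=K$. Then $3\le K\le D/8$, so \eqref{eq:sizes} holds and $m/(3K)\ge2$. Thus $Q_0^3=\Omega(\eps^22^K)$, and $Q_0=2^{\Omega(1/\eps^4)}$.

(iii) Let $L=(\log D)/\eps$ and $m=\lceil L^{4.5}\rceil$. As $\eps\ge D^{-1/5}$, we have $m\le D$. Take $d=\lfloor\log D/\log m\rfloor$ and $j=K$. Then $d=\Theta(\log D/\log L)$, so $d/\eps^2=\Omega(L/\log L)$ and $K$ is large. Also $K\le L^4$. So \eqref{eq:sizes} holds, $m/(3K)\ge\sqrt L/3$, and $\sigma^2/d=\Omega(L^{-3})$. Therefore
\[\log Q_0=\Omega(K\log L)=\Omega\left(\frac{\log^2D}{\eps^4\log L}\right).\qedhere\]
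\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Take $b=1$, $\sigma=2^{-t-1}$, $m=\lceil\log^3k\rceil$ and $d=\lfloor\log k/\log m\rfloor$. Then $\sin(\pi\xi/2)\ge\xi\ge2^{-t}$, so \eqref{eq:gap} holds if $K\le d^2/(4t^2)$. Let $j=K$ be the largest such odd integer. Then $\log k\le K\le\log^2k$, so \eqref{eq:sizes} holds and $m/(3K)\ge(\log k)/3$. Theorem~\ref{thm:general} gives
\[\log Q_0=\Omega(K\log\log k)-O(t+\log d)=\Omega\left(\frac{\log^2k}{t^2\log\log k}\right).\qedhere\]
\end{proof}

\section{Barriers to Stronger Lower Bounds}\label{sec:barriers}

In polynomial dimension and at inverse polynomial gap, Theorem~\ref{thm:main}(i) cannot be improved except for the constant in the exponent. This follows from a standard covering argument, which we recall in the appendix.

\begin{lemma}\label{lem:upper}
For $s\ge1$, there is a $(k,k,s,\eps_1,\eps_2)$-tester for functions on $\R^n$ that makes $n\cdot(ks/\eps)^{O(k)}$ queries.
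\end{lemma}

We leave two questions open. The first is whether exponentially many queries are needed at constant gap. Our construction cannot show this, because the atom in Lemma~\ref{lem:key} is as large as moment matching allows. Indeed, let $q(\theta)=\mathrm{He}_K(\theta)/(\theta\,\mathrm{He}_K'(0))$. If $\rv A'$ has the same first $2K-2$ moments as a standard Gaussian, then
\[\Pr[\rv A'=0]\le\E[q(\rv A')^2]=\E[q(\rv A)^2]=a_K=\Theta(K^{-1/2}).\]
So $\alpha$ is constant only if $d=\Omega(\sqrt K)$, while $m^d\le k$ forces $d\le\log k$.

The second is the question of \cite{CP23} for Boolean juntas. There a frequency is a set $T\subseteq[n]$, and it survives averaging over a set $B$ of coordinates exactly when $T\cap B=\emptyset$. Our construction makes $\ip{\rv u}{v}$ vanish by cancellation among many terms, whereas $|T\cap B|$ is a sum of nonnegative terms. Some loss in moving to the cube is unavoidable, since by \cite{CPS25} the analogue of Theorem~\ref{thm:main}(i) is false there. We do not know whether Boolean juntas require $2^{k^{\Omega(1)}}$ adaptive queries at inverse polynomial gap.

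\begin{thebibliography}{FKRSS04}

\bibitem[Bla09]{Bla09} E.~Blais. Testing juntas nearly optimally. STOC 2009.

\bibitem[BRST21]{BRST21} J.~Bruna, O.~Regev, M.~J. Song and Y.~Tang. Continuous LWE. STOC 2021.

\bibitem[CDLNS24]{CDLNS24} X.~Chen, A.~De, Y.~Li, S.~Nadimpalli and R.~A. Servedio. Mildly exponential lower bounds on tolerant testers for monotonicity, unateness, and juntas. SODA 2024.

\bibitem[CP23]{CP23} X.~Chen and S.~Patel. New lower bounds for adaptive tolerant junta testing. FOCS 2023. arXiv:2304.10647.

\bibitem[CPS25]{CPS25} X.~Chen, S.~Patel and R.~A. Servedio. A mysterious connection between tolerant junta testing and agnostically learning conjunctions. arXiv:2504.16065, 2025.

\bibitem[CW01]{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. Math. Res. Lett. 8, 2001.

\bibitem[DK22]{DK22} I.~Diakonikolas and D.~M. Kane. Near-optimal statistical query hardness of learning halfspaces with Massart noise. COLT 2022.

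\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~M. Kane and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.

\bibitem[DMN19]{DMN19} A.~De, E.~Mossel and J.~Neeman. Is your function low dimensional? COLT 2019.

\bibitem[DMN21]{DMN21} A.~De, E.~Mossel and J.~Neeman. Robust testing of low dimensional functions. STOC 2021.

\bibitem[FKRSS04]{FKRSS04} E.~Fischer, G.~Kindler, D.~Ron, S.~Safra and A.~Samorodnitsky. Testing juntas. J. Comput. Syst. Sci. 68, 2004.

\bibitem[ITW21]{ITW21} V.~Iyer, A.~Tal and M.~Whitmeyer. Junta distance approximation with sub-exponential queries. CCC 2021.

\bibitem[KOS08]{KOS08} A.~Klivans, R.~O'Donnell and R.~A. Servedio. Learning geometric concepts via Gaussian surface area. FOCS 2008.

\bibitem[NP24]{NP24} S.~Nadimpalli and S.~Patel. Optimal non-adaptive tolerant junta testing via local estimators. STOC 2024.

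\bibitem[PRR06]{PRR06} M.~Parnas, D.~Ron and R.~Rubinfeld. Tolerant property testing and distance approximation. J. Comput. Syst. Sci. 72, 2006.

\bibitem[Sa\u{g}18]{Sag18} M.~Sa\u{g}lam. Near log-convexity of measured heat in (discrete) time and consequences. FOCS 2018.

\bibitem[Sze75]{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. 4th edition, AMS, 1975.

\bibitem[TY26]{TY26} A.~Tal and W.~Yuan. Quantum advantage in tolerant junta testing. arXiv:2606.23194, 2026.

\end{thebibliography}

\appendix
\section{Missing Proof from Section 4}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $g$ be a linear $k$-junta of surface area at most $s$, and let $U_\rho g(x)=\E[g(\rho x+\sqrt{1-\rho^2}\,\rv x)]$. Ledoux's inequality (see \cite{KOS08}) states that $\E|g-U_\rho g|=O(s\sqrt{1-\rho})$. Take $1-\rho$ to be a small constant times $(\eps/s)^2$. Then $U_\rho g$ is within $\eps/4$ of $g$ in $L_1$. It is also a $[-1,1]$-valued, $O(s/\eps)$-Lipschitz function of $k$ orthonormal linear forms.

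Round these forms to a net of the sphere. Replace the outer function by a step function with rounded values, supported on a grid inside $[-\poly(k/\eps),\poly(k/\eps)]^k$. Precision $\poly(\eps/(ks))$ in both steps changes the function by at most $\eps/4$ in $L_1$. The result lies in a fixed family $\mathcal F$ of $[-1,1]$-valued functions of $k$ linear forms, with $\log|\mathcal F|\le n\cdot(ks/\eps)^{O(k)}$.

If $f$ is $\eps_1$-close to $g$, some member of $\mathcal F$ has correlation at least $1-2\eps_1-\eps/2$ with $f$. If $f$ is $\eps_2$-far from all linear $k$-juntas, every member has correlation at most $1-2\eps_2$, because it is an average of linear $k$-juntas. With $O(\log|\mathcal F|/\eps^2)$ Gaussian samples we can estimate all these correlations to within $\eps/2$, which distinguishes the two cases.
\end{proof}

\end{document}
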